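\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\con}{\operatorname{con}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\title{A characterization of the group algebras \\ with discontinuous homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Assuming the continuum hypothesis (CH), we determine the locally compact groups $G$ for which there is a discontinuous homomorphism from $L^1(G)$ into a Banach algebra. There is none if and only if, for some $k$, every probability measure on $G$ gives mass at least $1/k$ to a product of $k$ translates of any prescribed identity neighborhood. The ``if'' part does not use CH. It shows, for instance, that all homomorphisms from $L^1(\SL_2(\R))$ are continuous. In contrast, under CH, the group algebra of every infinite discrete or compact group has a discontinuous homomorphism into a commutative Banach algebra. For connected $G$, the condition means that $G$ has no non-trivial compact quotient and that the products of a bounded number of commutators are dense.
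\end{abstract}

\noindent{\small \textit{Keywords}: automatic continuity; discontinuous homomorphism; group algebra; contraction group; continuum hypothesis.}

\smallskip
\noindent{\small 2020 \textit{Mathematics Subject Classification}: Primary 46H40; Secondary 03E50, 22D15, 22E15, 43A20.}

\section*{Introduction}

H.\ G.\ Dales (\cite{Dal1}) and J.\ Esterle (\cite{Est1}) proved that, under CH, there is a discontinuous homomorphism from $\mathcal C(X)$ into a Banach algebra for each infinite compact Hausdorff space $X$. Their methods also apply to $L^1(G)$ when $G$ is an infinite locally compact abelian group (see \cite[\S 5.7]{Dal2}). For general locally compact groups, the problem is posed in the title of V.\ Runde's paper \cite{Run1}: when is there a discontinuous homomorphism from $L^1(G)$?

The work of Runde (\cite{Run1}, \cite{Run2}) and of Dales and Runde (\cite{DR}) gives a sufficient condition under CH: for some $n$, the group has infinitely many inequivalent irreducible unitary representations of dimension $n$. By analogy with the conjecture of E.\ Albrecht and Dales on $C^\ast$-algebras (\cite{AD}), one might expect this condition to be necessary as well. The abelian case suggests instead that every infinite group has a discontinuous homomorphism from its group algebra. We are not aware of an earlier counterexample to either statement.

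We answer the question for all locally compact groups, and both statements turn out to be false. The answer is a property of $G$ that we call \emph{compressibility} (Definition \ref{compdef}). If $G$ is compressible, then all homomorphisms from $L^1(G)$ are continuous, and under CH the converse holds (Theorem \ref{main}). Connected semisimple Lie groups with finite center and without compact factors are compressible, and so is $\SL_n$ over any local field. No infinite discrete or compact group is compressible. This includes $\SU(2)$, which has just one irreducible representation in each dimension, and discrete groups without any non-trivial finite-dimensional unitary representation. For connected groups, we express compressibility in terms of commutators (Theorem \ref{conn}).

Several older ideas enter the proofs. As in B.\ E.\ Johnson's work on algebras of operators (\cite{Joh}), continuity is derived from the main boundedness theorem of W.\ G.\ Bade and P.\ C.\ Curtis (\cite{BC}). Factorizations of a group into subgroups were used by G.\ A.\ Willis to prove the continuity of derivations from $L^1(G)$ (\cite{Wil}); we use factorizations into conjugates of small neighborhoods in a similar way. The discontinuous homomorphisms come from splitting measures into a concentrated and a diffuse part. This is an asymptotic analogue of the splitting of a measure algebra by a Raikov system (see \cite{GM}). CH is used only once, to norm the resulting algebra by the Dales--Esterle theorem.

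\section{Compressible groups}

This section introduces compressibility and collects its elementary consequences.

Let $G$ be a locally compact group with identity $e$. We regard $L^1(G)$ as an ideal of the measure algebra $M(G)$, and write $L^1_0(G)$ for the functions with integral zero. A \emph{neighborhood} is always an open, symmetric neighborhood of the identity. For $U \subset G$ and $g \in G$, put $U^g := gUg^{-1}$. We call $U$ \emph{invariant} if $U^g = U$ for all $g \in G$.

A \emph{$U$-word of length $k$} is a set of the form
\[
  x_0 U x_1 U \cdots U x_k \qquad (x_0, \ldots, x_k \in G),
\]
or, equivalently, of the form $U^{g_1} \cdots U^{g_k} y$. If $U$ is a neighborhood, each $U$-word of length $k$ is open and is contained in one of length $k+1$.

\begin{definition} \label{compdef}
A locally compact group $G$ is \emph{compressible} if there is $k \in \N$ such that, for each neighborhood $U$ and each probability measure $\mu \in M(G)$, some $U$-word of length $k$ has $\mu$-measure at least $1/k$.
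\end{definition}

The point is that $k$ does not depend on $U$. A related condition on abstract groups, uniform boundedness, is studied in \cite{KLM}.

\begin{example}
A discrete group is compressible if and only if it is finite, because $\{e\}$-words are singletons.
\end{example}

For $a \in G$, let $\con(a) := \{ x \in G : a^n x a^{-n} \to e \}$ be the contraction group of $a$. We call a subset of $G$ \emph{short} if it is contained in a finite product $\con(a_1) \cdots \con(a_m)$. Products, inverses and conjugates of short sets are short, as are their images under continuous homomorphisms.

\begin{proposition} \label{shortprop}
A locally compact group with a dense short subset is compressible.
\end{proposition}
\begin{proof}
Let $D = \con(a_1) \cdots \con(a_m)$ be dense in $G$, and let $U$ and $\mu$ be given. By regularity, there is a finite set $F \subset D$ with $\mu(FU) \geq \frac12$. For large $n$, we have $F \subset (a_1^{-n} U a_1^n) \cdots (a_m^{-n} U a_m^n)$. Hence $k = m+1$ works.
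\end{proof}

\begin{example}
Let $\mathbb K$ be a local field. Each one-parameter group of elementary matrices in $\SL_n(\mathbb K)$ is contracted by a diagonal matrix. By Gaussian elimination, $\SL_n(\mathbb K)$ is short, and thus compressible.
\end{example}

\begin{lemma} \label{cover}
Let $G$ be compressible, with $k$ as in Definition \ref{compdef}.
\begin{items}
\item For each invariant neighborhood $V$, the group $G$ is covered by $k$ translates of $V^{2k}$.
\item There is an open, normal subgroup $G_1$ of finite index such that $G_1 \subset V^{k(2k+1)}$ for each invariant neighborhood $V$.
\item There is $m \in \N$ such that, for each neighborhood $U$ and each positive $\nu \in M(G_1)$ with $\|\nu\| \leq 1$, there are $g_1, \ldots, g_m \in G$ with $\nu(G_1 \setminus U^{g_1} \cdots U^{g_m}) \leq \frac18$.
\end{items}
\end{lemma}
\begin{proof}
(i) Call a finite set \emph{separated} if $x^{-1}y \notin V^{2k}$ for any two distinct members $x,y$. A $V$-word of length $k$ is a translate of $V^k$, so it contains at most one point of a separated set. Applying the definition to uniform measures shows that separated sets have at most $k$ points. If $F$ is a maximal one, then $G = FV^{2k}$.

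(ii) By (i), the open, normal subgroup $\langle V \rangle$ has index at most $k$. Suppose that one of its elements has word length at least $k(2k+1)$ with respect to $V$. The initial segments of lengths $0, 2k+1, \ldots, k(2k+1)$ of a shortest word for it then form a separated set with $k+1$ points, which is impossible. Hence $\langle V \rangle = V^{k(2k+1)}$. Choose an invariant neighborhood $V_1$ for which $G_1 := \langle V_1 \rangle$ has the largest possible index. Then $G_1 = \langle V \cap V_1 \rangle \subset V^{k(2k+1)}$ for each $V$.

(iii) We may suppose that $U \subset G_1$. If $U^{g_1} \cdots U^{g_k}y$ meets $G_1$, then $y \in G_1$. By (ii), applied to $V = \bigcup_g U^g$, this word is contained in a product of $k + k(2k+1)$ conjugates of $U$. So some such product carries at least the fraction $1/k$ of the mass of $\nu$. Repeat the argument with the restriction of $\nu$ to the complement, $r$ times in all, where $(1-1/k)^r \leq \frac18$. All the products obtained contain $e$, so their union lies in their product. Thus $m = r(k + k(2k+1))$ works.
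\end{proof}

Recall that $G$ is an \emph{[IN]-group} if it has a relatively compact invariant neighborhood. Discrete, compact and abelian groups are [IN]-groups.

\begin{proposition} \label{noncomp}
A compressible group has finite Bohr compactification, and a compressible [IN]-group is finite.
\end{proposition}
\begin{proof}
Let $W$ be an invariant neighborhood in the Bohr compactification $bG$. Lemma \ref{cover}(i), applied to the preimage of $W$, shows that $k$ translates of $W^{2k+1}$ cover $bG$. Since $W$ can be taken arbitrarily small, $bG$ has at most $k$ elements. A compressible [IN]-group is compact by Lemma \ref{cover}(i), and hence finite.
\end{proof}

\section{Automatic continuity}

We now prove, without CH, that all homomorphisms from the group algebra of a compressible group are continuous. The first ingredient is the main boundedness theorem of \cite{BC}, whose short proof we recall.

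\begin{lemma} \label{BC}
Let $\theta$ be a homomorphism between Banach algebras, and let $(x_n)$ and $(y_n)$ be bounded sequences in its domain with $x_n y_{n'} = 0$ for $n \neq n'$. Then $\sup_n \|\theta(x_n y_n)\| < \infty$.
\end{lemma}
\begin{proof}
Otherwise, there are distinct indices $n(p,q)$, for $p,q \in \N$, with $\|\theta(x_{n(p,q)} y_{n(p,q)})\| \geq 4^{p+q}$. Put $b_p := \sum_q 2^{-q} y_{n(p,q)}$, choose $q(p)$ with $\|\theta(b_p)\| \leq 2^{q(p)}$, and put $a := \sum_p 2^{-p} x_{n(p,q(p))}$. Then
\[
  2^{p+q(p)} \leq \|\theta(ab_p)\| \leq 2^{q(p)} \|\theta(a)\| \qquad (p \in \N),
\]
which is absurd.
\end{proof}

The second ingredient is a supply of local units. Let $\mathcal T(\R)$ consist of the functions in $L^1(\R)$ with compactly supported Fourier transform. For a compact group $\Gamma$, let $\mathcal T(\Gamma)$ consist of the trigonometric polynomials on $\Gamma$.

\begin{lemma} \label{units}
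Let $\Gamma$ be $\R$ or a compact group, and let $\Phi \subset \mathcal T(\Gamma)$ be finite. Then $L^1(\Gamma)$ has an approximate identity $(\psi_\iota)$ in $\mathcal T(\Gamma)$, bounded by $3$, with $\psi_\iota \ast c = c \ast \psi_\iota = c$ for all $\iota$ and all $c \in \Phi$.
\end{lemma}
\begin{proof}
For $\R$, take de la Vall\'ee Poussin kernels. For compact $\Gamma$, let $p \in \mathcal T(\Gamma)$ be a central idempotent that acts as the identity on $\Phi$. Let $(\phi_\iota)$ be a contractive approximate identity in $\mathcal T(\Gamma)$. Since $p - p \ast \phi_\iota \to 0$, a tail of the net $(\phi_\iota + p - p \ast \phi_\iota)$ has the required properties.
\end{proof}

For the rest of this section, let $G$ be compressible, and let $G_1$ and $m$ be as in Lemma \ref{cover}. The functions with integral zero over each coset of $G_1$ form a closed ideal $I$ of finite codimension in $L^1(G)$. It is stable under convolution with $M(G)$ on either side.

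By the Gleason--Yamabe theorem, $G$ has an open subgroup $G'$ with a compact, normal subgroup $K$ such that $G'/K$ is a Lie group. One-parameter subgroups of $G'/K$ lift to $G'$ (for both facts, see \cite[Chapter IV]{MZ}). Lifting those that belong to a basis of the Lie algebra gives continuous homomorphisms $u_1, \ldots, u_d \colon \R \to G$. For small $\eta > 0$, the map
\[
  [-\eta,\eta]^d \times K \to G, \quad (t_1, \ldots, t_d, z) \mapsto u_1(t_1) \cdots u_d(t_d) z
\]
is a continuous injection whose range contains a neighborhood. By compactness, it is a homeomorphism onto its range. Let $u_{d+1}$ be the inclusion of $K$. Then $u_1(W_1) \cdots u_{d+1}(W_{d+1})$ contains a neighborhood in $G$ whenever the $W_i$ are neighborhoods in the respective domains.

Repeat the list $u_1, \ldots, u_{d+1}$ a total of $m$ times. This gives homomorphisms $u_l \colon \Gamma_l \to G$ for $l = 1, \ldots, L$, where $L = m(d+1)$. By Lemma \ref{cover}(iii), for any neighborhoods $W_l \subset \Gamma_l$ and any positive $\nu \in M(G_1)$ with $\|\nu\| \leq 1$, there are $g_1, \ldots, g_L \in G$ with
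\begin{equation} \label{most}
  \nu\bigl( G_1 \setminus u_1(W_1)^{g_1} \cdots u_L(W_L)^{g_L} \bigr) \leq \tfrac18 .
\end{equation}
We also write $u_l$ for the induced contractive homomorphism $M(\Gamma_l) \to M(G)$.

\begin{lemma} \label{step}
Let $f \in I$ with $\|f\| \leq 1$, and let $\Phi_l \subset \mathcal T(\Gamma_l)$ be finite for $l = 1, \ldots, L$. Then there are $\alpha_l \in L^1(G)$, $\beta_l \in I$ and $c_l \in \mathcal T(\Gamma_l)$, of norms at most $1$, $2$ and $6$, respectively, such that $c_l \ast c = c \ast c_l = 0$ for $c \in \Phi_l$ and
\[
  \Bigl\| f - \sum_{l=1}^L \alpha_l \ast u_l(c_l \ast c_l) \ast \beta_l \Bigr\| \leq \frac12 .
\]
\end{lemma}
\begin{proof}
Put $\epsilon := 1/(112L)$. For each $l$, fix a member $\psi_l$ of the approximate identity that Lemma \ref{units} provides for $\Phi_l$. Choose a neighborhood $W_l \subset \Gamma_l$ with $u_l(W_l) \subset G_1$ and
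\begin{equation} \label{flat}
  \| \psi_l \ast \delta_w - \psi_l \| \leq \epsilon \qquad (w \in W_l).
\end{equation}

Choose a probability density $\phi \in L^1(G)$ with $\|f - \phi \ast f \ast \phi\| < \frac18$. Approximate the Bochner integral $f \ast \phi = \int f(x) \, \delta_x \ast \phi \, dx$ by Riemann sums, treating each coset of $G_1$ separately. This gives a finitely supported measure $\mu$, with $\|\mu\| \leq 1$ and mass zero on each coset, such that $\| f - \phi \ast \mu \ast \phi \| \leq \frac18$. Write $\mu = \sum_r z_r \delta_{y_r t_r}$, where $\sum_r |z_r| \leq 1$, $y_r \in G_1$, and the $t_r$ belong to a fixed set of coset representatives. Then $\sum_r z_r \delta_{t_r} = 0$, so that
\[
  \mu = \sum_r z_r (\delta_{y_r} - \delta_e) \ast \delta_{t_r}.
\]

Choose $g_1, \ldots, g_L$ as in (\ref{most}) for $\nu = \sum_r |z_r| \delta_{y_r}$. Dropping the terms with $y_r$ outside the product in (\ref{most}) changes $\mu$ by at most $\frac14$ in norm. For the remaining $r$, write $y_r = u_1(w_{r,1})^{g_1} \cdots u_L(w_{r,L})^{g_L}$ with $w_{r,l} \in W_l$, and use the identity
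\[
  \delta_{a_1 \cdots a_L} - \delta_e = \sum_{l=1}^L (\delta_{a_l} - \delta_e) \ast \delta_{a_{l+1} \cdots a_L}.
\]
We obtain $\| f - \sum_l \alpha_l \ast \beta_l \| \leq \frac38$, where, for suitable $s_{r,l} \in G$,
\[
  \alpha_l := \phi \ast \delta_{g_l}, \qquad
  \beta_l := \sum_r z_r \, u_l(\delta_{w_{r,l}} - \delta_e) \ast \delta_{s_{r,l}} \ast \phi .
\]
Clearly, $\beta_l \in I$ and $\|\beta_l\| \leq 2$. By (\ref{flat}), we have $\|u_l(\psi_l) \ast \beta_l\| \leq \epsilon$.

Since $\Gamma_l$ acts continuously on $L^1(G)$, the latter is an essential $L^1(\Gamma_l)$-module. Hence there is a member $\psi_l'$ of the same approximate identity with $\|u_l(\psi_l') \ast \beta_l - \beta_l\| \leq \epsilon$. Put $c_l := \psi_l' - \psi_l$. Then $c_l$ annihilates $\Phi_l$ on both sides, $\|c_l\| \leq 6$, and $\|u_l(c_l) \ast \beta_l - \beta_l\| \leq 2\epsilon$. It follows that
\[
  \| u_l(c_l \ast c_l) \ast \beta_l - \beta_l \| \leq 14 \epsilon = \frac{1}{8L},
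\]
which proves the lemma.
\end{proof}

\begin{proposition} \label{cont}
Let $G$ be a compressible locally compact group. Then each homomorphism $\theta$ from $L^1(G)$ into a Banach algebra is continuous.
\end{proposition}
\begin{proof}
As $I$ is closed and of finite codimension, it suffices to show that $\theta$ is bounded on each sequence $(f_n)$ in the unit ball of $I$.

Put $f_{n,0} := f_n$. Enumerate the pairs $(n,j)$ with $n \geq 1$ and $j \geq 0$ so that $(n,j)$ always precedes $(n,j+1)$. At the stage $(n,j)$, apply Lemma \ref{step} to $f_{n,j}$, with $\Phi_l$ consisting of the functions $c_l$ from all earlier stages. Denote the result by $\alpha_{l,n,j}$, $\beta_{l,n,j}$, $c_{l,n,j}$, and put
\[
  f_{n,j+1} := 2 \Bigl( f_{n,j} - \sum_{l=1}^L \alpha_{l,n,j} \ast u_l(c_{l,n,j} \ast c_{l,n,j}) \ast \beta_{l,n,j} \Bigr).
\]
This again lies in the unit ball of $I$. Now define
\[
  x_{l,n} := \sum_{j=0}^\infty 2^{-j/2} \alpha_{l,n,j} \ast u_l(c_{l,n,j}), \qquad
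  y_{l,n} := \sum_{j=0}^\infty 2^{-j/2} u_l(c_{l,n,j}) \ast \beta_{l,n,j}.
\]
These are bounded families in $L^1(G)$. For fixed $l$, functions $c_{l,n,j}$ from different stages annihilate each other. Consequently, $x_{l,n} \ast y_{l,n'} = 0$ for $n \neq n'$, and
\[
  f_n = \sum_{l=1}^L x_{l,n} \ast y_{l,n}.
\]
Applying Lemma \ref{BC} for each $l$ shows that $(\theta(f_n))$ is bounded.
\end{proof}

\section{Discontinuous homomorphisms}

For the converse, we map $M(G)$ homomorphically into a quotient of $\ell^\infty$. The image of a measure records how much of its mass lies on a few $U$-words of moderate length.

Let $G$ be any locally compact group. For a neighborhood $U$, let $\mathcal E(U,k)$ be the family of all unions of $k$ (not necessarily distinct) $U$-words of length $k$. If $k \geq 2$, then both the union and the product of two members of $\mathcal E(U,k)$ are contained in members of $\mathcal E(U,k^2)$. The seminorms
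\[
  q_{U,k}(\nu) := \sup \{ |\nu|(E) : E \in \mathcal E(U,k) \} \qquad (\nu \in M(G))
\]
increase with $k$. Since $\mathcal E(U,k)$ is stable under left and right translations,
\begin{equation} \label{ideal}
  q_{U,k}(\nu \ast \nu'), \; q_{U,k}(\nu' \ast \nu) \leq \|\nu'\| \, q_{U,k}(\nu) \qquad (\nu, \nu' \in M(G)).
\end{equation}

Fix a sequence $(U_n)$ of neighborhoods, and put
\[
  N_n := 2^{n^2}, \qquad k(n,j) := 2^{n^j}, \qquad \Lambda := \{ (n,j) : n \geq 1, \ 0 \leq j < N_n \}.
\]
Note that $k(n,j+1) = k(n,j)^n$. The space
\[
  J := \Bigl\{ w \in \ell^\infty(\Lambda) : \sup_n \sum_{j < N_n} |w(n,j)| < \infty \Bigr\}
\]
is an ideal of $\ell^\infty(\Lambda)$. In the algebra of all bounded families $(\nu_{n,j})_{(n,j) \in \Lambda}$ in $M(G)$, consider two subsets:
\begin{itemize}
\item $\mathcal A$ consists of the families for which there is $c \in \N$ such that each $|\nu_{n,j}|$ is carried by a member of $\mathcal E(U_n, k(n,j)^c)$;
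\item $\mathcal D$ consists of the families for which $(n,j) \mapsto q_{U_n,k(n,j)^c}(\nu_{n,j})$ lies in $J$ for every $c \in \N$.
\end{itemize}
Then $\mathcal A$ is a subalgebra, and $\mathcal D$ is an ideal by (\ref{ideal}). The homomorphism $(\nu_{n,j}) \mapsto (\nu_{n,j}(G))$ maps $\mathcal A \cap \mathcal D$ into $J$. We thus have a homomorphism
\[
  T \colon \mathcal A + \mathcal D \to (\mathcal A + \mathcal D)/\mathcal D \cong \mathcal A/(\mathcal A \cap \mathcal D) \to \ell^\infty(\Lambda)/J.
\]

We regard a bounded sequence $(\nu_n)$ in $M(G)$ as a family on $\Lambda$ that does not depend on $j$, and a single measure as a constant family. The next lemma shows that $T$ is defined on all of these.

\begin{lemma} \label{split}
Let $(\nu_n)$ be a bounded sequence in $M(G)$, and choose $E_{n,j} \in \mathcal E(U_n,k(n,j))$ with
\begin{equation} \label{opt}
  |\nu_n|(E_{n,j}) \geq q_{U_n,k(n,j)}(\nu_n) - \frac{1}{N_n}.
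\end{equation}
Then $(\nu_n) \in \mathcal A + \mathcal D$, and its image under $T$ is the class of $(n,j) \mapsto \nu_n(E_{n,j})$.
\end{lemma}
\begin{proof}
The restrictions of $\nu_n$ to the sets $E_{n,j}$ form a member of $\mathcal A$. We show that the restrictions to the complements form a member of $\mathcal D$.

Let $c \in \N$, $n \geq 2c$, and $E \in \mathcal E(U_n,k(n,j)^c)$. Then $E \cup E_{n,j}$ is contained in a member of $\mathcal E(U_n,k(n,j+1))$. By (\ref{opt}),
\[
  |\nu_n|(E \setminus E_{n,j}) \leq q_{U_n,k(n,j+1)}(\nu_n) - q_{U_n,k(n,j)}(\nu_n) + \frac{1}{N_n}.
\]
The right-hand side does not depend on $E$, and its sum over $j < N_n$ is at most $\|\nu_n\| + 1$. The finitely many indices with $n < 2c$ do not affect membership in $J$.
\end{proof}

\begin{proposition} \label{alg}
Let $G$ be a locally compact group that is not compressible. Then there are a prime ideal $P$ of $\ell^\infty(\Lambda)$ and a homomorphism $\tau \colon L^1(G) \to \ell^\infty(\Lambda)/P$ that does not vanish on $L^1_0(G)$ and satisfies
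\[
  \tau(\delta_x \ast h) = \tau(h) \qquad (x \in G, \ h \in L^1(G)).
\]
\end{proposition}
\begin{proof}
The condition in Definition \ref{compdef} fails for $k = N_n \, k(n,N_n)$. Hence there are a neighborhood $U_n$ and a probability measure $\mu_n$ with
\begin{equation} \label{diffuse}
  q_{U_n,k(n,N_n)}(\mu_n) \leq \frac{1}{N_n}.
\end{equation}
Form $T$ with these $U_n$. Let $\phi_n \in L^1(G)$ be a probability density carried by $U_n$, and put $h_n := \phi_n - \mu_n \ast \phi_n \in L^1_0(G)$.

We choose numbers $\epsilon_n = \pm 8^{-n}$ inductively. Given $\nu_n := \sum_{i<n} \epsilon_i h_i$, pick sets $E_{n,j}$ as in (\ref{opt}). The numbers $\nu_n(E_{n,j})$ are real, so the sign of $\epsilon_n$ can be chosen such that
\begin{equation} \label{sign}
  |\nu_n(E_{n,j}) + \epsilon_n| \geq 8^{-n} \quad \text{for at least half of the indices $j < N_n$}.
\end{equation}
Put $f := \sum_n \epsilon_n h_n \in L^1_0(G)$ and $\rho_n := \sum_{i>n} \epsilon_i h_i$. The constant family $f$ is the sum of four sequences,
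\[
  f = (\nu_n) + (\epsilon_n \phi_n) - (\epsilon_n \mu_n \ast \phi_n) + (\rho_n).
\]
The image of the first under $T$ is given by Lemma \ref{split}. The second lies in $\mathcal A$ and has total masses $\epsilon_n$. The third lies in $\mathcal D$ by (\ref{ideal}) and (\ref{diffuse}), because $k(n,j)^c \leq k(n,N_n)$ for $n \geq c$ and $j < N_n$. By Lemma \ref{split}, the image of the fourth is represented by a function whose modulus at $(n,j)$ is at most $\|\rho_n\| \leq \frac27 8^{-n}$.

In view of (\ref{sign}), we conclude that $Tf = w + J$, where, for each $n$, we have $|w(n,j)| \geq \frac12 8^{-n}$ for at least half of the indices $j$. For each $p \in \N$, it follows that
\[
  \sum_{j<N_n} |w(n,j)|^p \geq 2^{n^2-1} \bigl( \tfrac12 8^{-n} \bigr)^p \to \infty \qquad (n \to \infty).
\]
So no power of $w$ lies in $J$, and there is a prime ideal $P \supset J$ with $w \notin P$.

Let $\tau$ be the restriction of $T$ to $L^1(G)$, followed by the quotient map onto $\ell^\infty(\Lambda)/P$. Then $\tau(f) \neq 0$. Finally, each $\delta_x$ lies in $\mathcal A$ and satisfies $T\delta_x = 1$, which gives the translation invariance.
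\end{proof}

We need the Dales--Esterle theorem in the following form (see \cite[\S 5.7]{Dal2} or \cite{Est2}). Assume CH, let $X$ be a compact Hausdorff space, and let $P$ be a prime ideal of $\mathcal C(X)$ such that $\mathcal C(X)/P$ has cardinality $2^{\aleph_0}$. Then $\mathcal C(X)/P$ admits an algebra norm. Since $\Lambda$ is countable, this applies to each prime ideal of $\ell^\infty(\Lambda) = \mathcal C(\beta\Lambda)$.

\begin{theorem} \label{main}
Assume {\rm CH}. Then the following are equivalent for a locally compact group $G$:
\begin{items}
\item $G$ is compressible;
\item each homomorphism from $L^1(G)$ into a Banach algebra is continuous;
\item each homomorphism from $L^1(G)$ into a commutative Banach algebra is continuous.
\end{items}
The implications {\rm (i)} $\Longrightarrow$ {\rm (ii)} $\Longrightarrow$ {\rm (iii)} hold without {\rm CH}.
\end{theorem}
\begin{proof}
(i) $\Longrightarrow$ (ii) is Proposition \ref{cont}, and (ii) $\Longrightarrow$ (iii) is obvious.

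(iii) $\Longrightarrow$ (i): Suppose that $G$ is not compressible, and let $\tau$ and $P$ be as in Proposition \ref{alg}. Norm $\ell^\infty(\Lambda)/P$, and view $\tau$ as a homomorphism into the completion. It vanishes on all functions $h - \delta_x \ast h$. Their span is dense in $L^1_0(G)$, because left invariant elements of $L^\infty(G)$ are constant. Since $\tau$ does not vanish on $L^1_0(G)$, it is discontinuous.
\end{proof}

Together with Proposition \ref{noncomp}, this gives:

\begin{corollary}
Assume {\rm CH}. Let $G$ be an infinite [IN]-group, or a locally compact group with infinite Bohr compactification. Then there is a discontinuous homomorphism from $L^1(G)$ into a commutative Banach algebra. In particular, this holds for all infinite discrete groups and all infinite compact groups.
\end{corollary}

The Bohr compactification is infinite as soon as $G$ has infinitely many inequivalent finite-dimensional irreducible unitary representations. So the sufficient condition recalled in the introduction remains sufficient with no restriction on the dimensions.

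\section{Connected groups}

For connected groups, compressibility can be read off from commutators and compact quotients. We first find enough short sets in Lie groups. For the structure theory used below, see \cite{Kna}.

\begin{lemma} \label{ss}
Let $S = KAN$ be an Iwasawa decomposition of a connected semisimple Lie group without compact factors. Then $AN$ and all compact subsets of $S$ are short.
\end{lemma}
\begin{proof}
The group $N$ is contracted by an element of $A$, and so is $\exp(\R X)$ for each restricted root vector $X$. The conjugates of the restricted root vectors span an ideal of the Lie algebra $\mathfrak s$. This ideal is all of $\mathfrak s$, as there are no compact factors. Hence some neighborhood in $S$ is short. By connectedness, each compact set lies in a power of it.

The Lie algebra $\mathfrak a$ of $A$ is spanned by elements $Z = [X,Y]$, where $X$ and $Y$ are restricted root vectors with $[Z,X] = 2X$ and $[Z,Y] = -2Y$. For $s > 0$, we have
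\[
  \exp(Y) \exp((s-1)X) = \exp((1-s^{-1})X) \exp(-(\log s) Z) \exp(s^{-1}Y).
\]
In $\SL_2(\R)$, this is a matrix computation. Both sides are continuous in $s$ and equal $\exp(Y)$ at $s = 1$, so the identity lifts to the universal cover and therefore holds in $S$. It shows that $\exp(\R Z)$ is short. Hence so is $A$.
\end{proof}

If $S$ has finite center, then $K$ is compact, so that $S$ itself is short. Propositions \ref{shortprop} and \ref{cont} thus yield, without CH:

\begin{corollary}
Let $G$ be a connected semisimple Lie group with finite center and without compact factors. Then each homomorphism from $L^1(G)$ into a Banach algebra is continuous.
\end{corollary}

\begin{lemma} \label{perfect}
Let $H = S \ltimes R$ be a Levi decomposition of a connected, simply connected, perfect Lie group, and suppose that $S$ has no compact factors. Then the set of all commutators in $H$ is short.
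\end{lemma}
\begin{proof}
Write $S = KAN$. As $H$ is perfect, $R$ is nilpotent. We claim that $R$ is short.

Let $Q$ be a short analytic subgroup of $R$ of largest dimension, and let $Q'$ be its normalizer in $R$. If $Q' \neq R$, then, by nilpotency, some $g \in R \setminus Q'$ normalizes $Q'$. Then $Q^g \subset Q'$ and $Q^g \neq Q$, so $QQ^g$ is a short analytic subgroup of larger dimension. Hence $Q$ is normal in $R$. By maximality, it then contains every short analytic subgroup of $R$. In particular, $Q$ is normal in $H$.

The algebra $\mathfrak a$ acts diagonalizably on the Lie algebra $\mathfrak r$ of $R$, with real weights. A vector of non-zero weight generates a subgroup that is contracted by an element of $A$, so it lies in the Lie algebra $\mathfrak q$ of $Q$. Thus $\mathfrak a$ acts trivially on $\mathfrak r/\mathfrak q$. The same is true of $\mathfrak s$, which is generated by $\mathfrak a$ as an ideal. Therefore the nilpotent algebra $\mathfrak r/\mathfrak q$ is a quotient of the perfect Lie algebra of $H$. It must be zero, which proves the claim.

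The kernel $C$ of the adjoint action of $S$ on the Lie algebra of $H$ is central in $H$. It has finite index in the center of $S$, because connected semisimple linear groups have finite center. Hence $K/C$ is compact. By Lemma \ref{ss} and the claim, $H = KANR = CB$ for some short set $B$. All commutators then lie in $BBB^{-1}B^{-1}$.
\end{proof}

\begin{theorem} \label{conn}
The following are equivalent for a connected locally compact group $G$:
\begin{items}
\item $G$ is compressible;
\item $G$ has no non-trivial compact quotient, and there is $n \in \N$ such that the products of $n$ commutators are dense in $G$;
\item some finite product of contraction groups is dense in $G$.
\end{items}
\end{theorem}
\begin{proof}
Let $E$ be the set of commutators in $G$.

(i) $\Longrightarrow$ (ii): By Proposition \ref{noncomp}, each compact quotient of $G$ is finite, and hence trivial. Let $U$ be a neighborhood, and put $V := \bigcup_g U^g$, so that $V \subset EU$. As $G$ is connected, Lemma \ref{cover}(ii) gives $G = V^n$ with $n = k(2k+1)$. Since $E$ is invariant, $G = E^n U^n$. As $U$ is arbitrary, $E^n$ is dense.

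(ii) $\Longrightarrow$ (iii): Note that $G$ has no non-trivial abelian Hausdorff quotient either. By the Gleason--Yamabe theorem and Iwasawa's local product theorem (\cite{Iwa}), $G$ is the product of a compact, normal subgroup and a continuous homomorphic image of a connected Lie group, and the two commute. The closure of this image is normal with compact quotient, so it is all of $G$.

We can thus choose a connected, simply connected Lie group $H$ of least dimension that has a continuous homomorphism $\pi \colon H \to G$ with dense range. Let $H_1$ be a closed, connected, normal subgroup of $H$ such that $H/H_1$ is abelian or compact. Then $G/\overline{\pi(H_1)}$ is abelian or compact as well, and hence trivial. By minimality, $H_1 = H$. Consequently, $H$ is perfect, and its Levi factor has no compact factors.

By Lemma \ref{perfect}, the set $E_H$ of commutators in $H$ is short. Since $\pi(E_H)$ is dense in $E$, the short set $\pi(E_H)^n$ is dense in $G$.

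(iii) $\Longrightarrow$ (i) is Proposition \ref{shortprop}.
\end{proof}

Theorems \ref{main} and \ref{conn} combine to give:

\begin{corollary}
Assume {\rm CH}. Then the following are equivalent for a connected locally compact group $G$:
\begin{items}
\item each homomorphism from $L^1(G)$ into a Banach algebra is continuous;
\item $G$ has no non-trivial compact quotient, and the products of a bounded number of commutators are dense in $G$.
\end{items}
\end{corollary}

\begin{example}
The answer is not determined by the Lie algebra. On the universal cover $G$ of $\SL_2(\R)$, the translation number is a continuous, unbounded quasimorphism. It is bounded on the products of $n$ commutators for each $n$, so these are never dense. Under CH, there is therefore a discontinuous homomorphism from $L^1(G)$, although there is none from $L^1(\SL_2(\R))$.
\end{example}

\end{document}
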